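# On multi-dimensional wave equations, delayed boundary feedback, and unstable surface waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The wave equation on a bounded domain is considered, with a boundary feedback that combines the present velocity (gain $k_0$) and the velocity delayed by $\tau$ (gain $k_1$). Nicaise and Pignotti proved exponential stability for $0<k_1<k_0$, and for $k_1\ge k_0$ they found special sequences of destabilizing delays. For a string, other delays are known to stabilize. We show that in dimension two or higher no delay does. Waves travelling along the actuated boundary act as low-pass filters with arbitrarily high cut-off frequencies, so that the growth of solutions is governed by a filtered spectral abscissa. First, for $|k_1|\ge k_0>0$ the growth rate is shown to be exactly $\tau^{-1}\ln(|k_1|/k_0)$, whatever the domain, while for $k_0=0$ the system is ill posed. Next, a necessary and sufficient stability condition is derived for feedback with several discrete delays and a distributed delay. Finally, a positive filtered spectral abscissa is shown to produce infinitely many unstable eigenvalues.

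**Index Terms.** Wave equation, boundary feedback, time delay, filtered spectral abscissa, surface waves.

## I. Introduction

### A. System under consideration

Let $\Omega\subset\mathbb R^d$ be a bounded, connected Lipschitz domain. Its boundary is split into a relatively open part $\Gamma_N$ and a complement $\Gamma_D$ of positive surface measure. We study the closed-loop system

$$
\begin{cases}
u_{tt}=\Delta u & \text{in }\Omega,\\
u=0 & \text{on }\Gamma_D,\\
\partial_\nu u(t)=-\displaystyle\sum_{j=0}^m k_j\,u_t(t-\tau_j)-\int_{-\tau}^0 w(\theta)\,u_t(t+\theta)\,d\theta & \text{on }\Gamma_N,
\end{cases}
\tag{1}
$$

where $\nu$ is the outward normal, $\tau>0$ and $0=\tau_0<\tau_1<\dots<\tau_m\le\tau$. The gains $k_j$ and the kernel $w\in L^2(-\tau,0)$ are real. We take $k_0\ge0$ and $k_j\neq0$ for $j\ge1$, and we allow $m=0$ only if $k_0>0$. The following assumption is in force throughout.

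**Assumption 1.** We have $d\ge2$, and $\partial\Omega$ is of class $C^2$ near some point $x_0\in\Gamma_N$.

The transfer function of the feedback and its discrete-delay part are

$$
K(\lambda)\triangleq K_\infty(\lambda)+\int_{-\tau}^0w(\theta)e^{\lambda\theta}d\theta,\qquad K_\infty(\lambda)\triangleq\sum_{j=0}^mk_je^{-\lambda\tau_j}.
$$

### B. State-space representation

All function spaces are complex. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for $L^2$ norms and inner products. Let $V=\{u\in H^1(\Omega):u=0\text{ on }\Gamma_D\}$, normed by $\|\nabla u\|$, let $U=L^2(\Gamma_N)$, and let $\gamma:V\to U$ be the trace operator. The energy norm is

$$
\|(u,v)\|_E^2=\|\nabla u\|^2+\|v\|^2 .
$$

As in [13], the state consists of $u$, $v=u_t$ and the history $z(\theta)=\gamma u_t(t+\theta)$. It belongs to $\mathcal X\triangleq V\times L^2(\Omega)\times L^2(-\tau,0;U)$. Setting

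$$
Lz\triangleq\sum_{j=0}^mk_jz(-\tau_j)+\int_{-\tau}^0w(\theta)z(\theta)\,d\theta,
$$

we associate with (1) the operator $\mathcal A(u,v,z)=(v,\Delta u,z')$. Its domain consists of the triples with $v\in V$, $\Delta u\in L^2(\Omega)$, $z\in H^1(-\tau,0;U)$, $z(0)=\gamma v$ and

$$
\langle\nabla u,\nabla\varphi\rangle+\langle\Delta u,\varphi\rangle+\langle Lz,\gamma\varphi\rangle=0\qquad\forall\varphi\in V .
\tag{2}
$$

**Definition 1.** System (1) is *well posed* if $\mathcal A$ generates a $C_0$-semigroup on $\mathcal X$. Its *growth bound* is then $c_G\triangleq\lim_{t\to\infty}t^{-1}\ln\|e^{t\mathcal A}\|$, and it is *exponentially stable* if $c_G<0$. The spectral abscissa of $\mathcal A$ is denoted by $c_S$.

By the *undelayed system* we mean the wave equation with feedback $\partial_\nu u=-u_t$. It defines a contraction semigroup on $V\times L^2(\Omega)$, whose generator we denote by $\mathcal A_0$. We will use the following theorem of Gearhart and Prüss [15].

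**Proposition 1.** For a $C_0$-semigroup on a Hilbert space, the growth bound is smaller than $r$ if and only if the resolvent of the generator exists and is uniformly bounded on $\Re\lambda>r$.

### C. Stabilizing feedback and the effect of delays

The undelayed system is exponentially stable under well-understood geometric conditions on $(\Omega,\Gamma_N)$, see [1]. That small delays can destroy such stability was discovered in [5], [3] and put in a general frequency-domain setting in [8]. For particular elastic systems, small delays even produce arbitrarily fast growth [4].

The reference result for (1) is due to Nicaise and Pignotti [13], who treat $m=1$, $w=0$ and positive gains. Under a geometric condition, they prove exponential stability for every delay if $k_1<k_0$. If $k_1\ge k_0$, they construct *a sequence of delays* for which some solution does not decay. Sufficient conditions of the same kind, in which the delayed terms are dominated by the instantaneous one, were later obtained for abstract second-order equations [14]. Asymptotic stability under positive-real boundary impedances is studied in [12].

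These results leave open what happens for *a given delay* when $k_1\ge k_0$. In dimension one, the answer depends on the delay. Instability results for a string are given in [19], but suitable multiples of the travel time are stabilizing, even with $k_0=0$ [6], [18]. For instance, for a string of unit length and $\tau_1=4$, the characteristic equation is

$$
1+\zeta+(k_0+k_1\zeta^2)(1-\zeta)=0,\qquad \zeta=e^{-2\lambda}.
$$

For small positive gains, one root is close to $-1-2(k_0+k_1)$ and the other two are large. All eigenvalues are therefore stable, regardless of the ratio $k_1/k_0$. To our knowledge, it has not been decided whether such stabilizing delays exist for membranes and higher-dimensional bodies.

### D. Objective and contributions

We prove that they do not exist, for any domain satisfying Assumption 1. Hence the condition of [13] is necessary for every single value of the delay. We also determine the exact growth rate when the condition fails, and we characterize exponential stability of (1) in general.

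The approach builds on an idea of Michiels, Bribiesca-Argomedo and Auriol [11], see also [9], [10]. They analyze one-dimensional hyperbolic systems whose control law passes through a low-pass filter with a small time constant $T$. At frequencies $\omega$ of order $1/T$, the product $\omega T$ and the phases of the delays become separate variables, the distributed delays drop out, and a limit system with discrete delays remains. System (1) contains no filter. Our observation is that for $d\ge2$ the boundary itself supplies one, with time constants that accumulate at zero.

Two further ingredients have precedents. Boundary-localized waves are classical, and they are related to the lack of boundary regularity of the Neumann problem for $d\ge2$, see [7]. Passing from approximate modes to true eigenvalues by a maximum principle is a technique from the theory of resonances [16], [17].

The article is organized as follows. Section II introduces the filtered spectral abscissa of (1). In Section III we determine the growth rate of the solutions. Section IV characterizes exponential stability, and Section V establishes the existence of unstable eigenvalues. Special cases are worked out in Section VI, and Section VII concludes. Three technical proofs are placed in the Appendix.

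## II. The filtered spectral abscissa

### A. Relation with a filtered control loop

The mechanism is most easily seen for $\Omega=(0,1)\times(0,\pi)$ and $\Gamma_N=\{1\}\times(0,\pi)$. The function $e^{\lambda t}\sinh(\beta x_1)\sin(px_2)$, with $p\in\mathbb N$ and $\beta^2=\lambda^2+p^2$, solves (1) if

$$
1+T\lambda K(\lambda)=0,\qquad T=\frac{\tanh\beta}{\beta}.
\tag{3}
$$

For constant $T$ and $K(\lambda)=1-He^{-\lambda\tau}$, this is the characteristic equation of the scalar filtered loop in [11], without distributed delays or model mismatch.

Fix $y>0$ and take frequencies $\omega_n\to+\infty$ such that $e^{\imath\omega_n\tau_j}\to1$ for all $j$. Put $\lambda=\hat\lambda+\imath\omega_n$ and $p=\lfloor\omega_n\sqrt{1+y^2}\rfloor$. Then $\omega_nT\to1/y$, and (3) converges, locally uniformly in $\hat\lambda$, to the limit equation

$$
K_\infty(\hat\lambda)=\imath y .
\tag{4}
$$

By Hurwitz's theorem, each root of (4) gives rise to eigenvalues whose real parts converge to $\Re\hat\lambda$. This motivates the following definition, whose name we borrow from [10].

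**Definition 2.** The *filtered spectral abscissa* of (1) is

$$
c_F\triangleq\sup\{\Re\lambda:\ \Re K_\infty(\lambda)\le0\}\in[-\infty,+\infty].
$$

It depends neither on $\Omega$ nor on $w$. We have $c_F=-\infty$ for $m=0$, and

$$
c_F=\frac1{\tau_1}\ln\frac{|k_1|}{k_0}\qquad\text{for } m=1,\ k_0>0 .
\tag{5}
$$

### B. Properties of the limit equation

The next lemma is proved in Appendix A.

**Lemma 1.**

(a) The difference $K(\lambda)-K_\infty(\lambda)$ tends to zero as $|\lambda|\to\infty$ in any half plane $\Re\lambda\ge r$. There is a sequence $\omega_n\to+\infty$ such that $K(\lambda\pm\imath\omega_n)$ and $K_\infty(\lambda\pm\imath\omega_n)$ converge to $K_\infty(\lambda)$, locally uniformly.

(b) If $k_0=0$, then $c_F=+\infty$. If $k_0>0$, then $c_F<+\infty$ and $\inf_{\Re\lambda\ge r}\Re K_\infty(\lambda)>0$ for every $r>c_F$. Moreover, $c_F<0$ if and only if $\inf_{\omega\in\mathbb R}\Re K_\infty(\imath\omega)>0$.

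(c) For every real $r<c_F$ there are $\lambda_*\in\mathbb C$ and $y>0$ such that

$$
\Re\lambda_*>r,\qquad K_\infty(\lambda_*)=\imath y,\qquad K_\infty(\lambda_*)+K_\infty(-\lambda_*)\ne0 .
$$

(d) If $k_0>0$, every connected component of $\{\lambda:\ \Re\lambda>0,\ \Re K_\infty(\lambda)<k_0/4\}$ is bounded.

## III. Growth rate of the solutions

### A. The resolvent equation

For $\lambda,\kappa\in\mathbb C$ and data $(f,g,b)\in V\times L^2(\Omega)\times U$, we consider the problem of finding $u,v\in V$ such that

$$
v=\lambda u-f,\qquad
\langle\nabla u,\nabla\varphi\rangle+\langle\lambda v-g,\varphi\rangle+\langle\kappa\gamma v-b,\gamma\varphi\rangle=0\quad\forall\varphi\in V .
\tag{6}
$$

The equation $(\lambda-\mathcal A)(u,v,z)=(f,g,h)$ holds if and only if

$$
z(\theta)=e^{\lambda\theta}\gamma v+z_h(\theta),\qquad z_h(\theta)\triangleq\int_\theta^0e^{\lambda(\theta-s)}h(s)\,ds,
$$

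and $(u,v)$ solves (6) with $\kappa=K(\lambda)$ and $b=-Lz_h$. Uniformly on each half plane $\Re\lambda\ge r$, we have

$$
\|b\|\le C\|h\|,\qquad\|z\|\le C(\|\gamma v\|+\|h\|).
\tag{7}
$$

The resolvent equation of $\mathcal A_0$ is (6) with $\kappa=1$ and $b=0$.

Taking $\varphi=v$ in (6) and passing to real parts gives the energy identity

$$
\Re\lambda\,\|(u,v)\|_E^2+\Re\kappa\,\|\gamma v\|^2=\Re\big(\langle\nabla u,\nabla f\rangle+\langle g,v\rangle+\langle b,\gamma v\rangle\big).
\tag{8}
$$

**Proposition 2.**

(a) The spectrum of $\mathcal A$ is a discrete set of eigenvalues, and every eigenvector has $u\ne0$. The solution operator of (6) with $\kappa=K(\lambda)$ is meromorphic in $\lambda\in\mathbb C$, and its poles are eigenvalues of $\mathcal A$.

(b) If $\Re\lambda\ge0$ and $\Re\kappa>0$, then (6) is uniquely solvable.

(c) If $k_0>0$, then (1) is well posed.

**Proof.** Eliminating $v$ turns (6) into an equation in $V$ with operator $I+\lambda^2M+\lambda\kappa\gamma^*\gamma$, where $\langle\nabla Mu,\nabla\varphi\rangle=\langle u,\varphi\rangle$. Both $M$ and $\gamma$ are compact, so uniqueness implies solvability. For $\kappa=K(\lambda)$ this operator is entire in $\lambda$ and equals $I$ at $\lambda=0$. The analytic Fredholm theorem gives (a), the eigenvectors being $(u,\lambda u,\lambda e^{\lambda\theta}\gamma u)$ with $u$ in its kernel.

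For (b) we may assume $\lambda\neq0$. If the data vanish, then (8) gives $\gamma v=0$, so $\gamma u=0$. By (6), the extension of $u$ by zero solves $\Delta u=\lambda^2u$ in the union of $\Omega$ and a small ball around $x_0$. It is real analytic in this connected set and vanishes on an open subset. Hence $u=0$.

Statement (c) is proved in Appendix B. $\square$

### B. Surface waves

On a general domain, the separated solutions of Section II-A are replaced by wave packets attached to the boundary near $x_0$. Their construction, given in Appendix C, is the only place where $d\ge2$ is used.

**Lemma 2.** Let $y>0$, and let $(\lambda_n)$ have bounded real parts and satisfy $\Im\lambda_n\to+\infty$. Then there are functions $\psi_n\in C^\infty(\overline\Omega)\cap V$ with $\|\gamma\psi_n\|=1$ and

$$
\|\lambda_n^2\psi_n-\Delta\psi_n\|=o(|\lambda_n|),\qquad
\|\partial_\nu\psi_n+\imath y\lambda_n\psi_n\|_{U}=o(|\lambda_n|^{1/2}).
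$$

By duality, these packets force a large response to bounded boundary data.

**Proposition 3.** Let $r<c_F$, and let $\omega_n$, $\lambda_*$ and $y$ be as in Lemma 1. For large $n$ there are points $\lambda_n=\lambda_*+\imath\omega_n+o(1)$ with $K(\lambda_n)=\imath y$, unit vectors $b_n\in U$ and numbers $e_n\to+\infty$ with the following property. Every solution of (6) with $\lambda=\lambda_n$, $\kappa=\imath y$ and data $(0,0,b_n)$ satisfies $\|(u,v)\|_E\ge e_n$.

**Proof.** Since $c_F>-\infty$, the function $K_\infty$ is not constant. The points $\lambda_n$ are therefore provided by Lemma 1(a) and Hurwitz's theorem. Take $\psi_n$ from Lemma 2 and put $b_n=\overline{\gamma\psi_n}$. Choosing $\varphi=\overline{\psi_n}$ in (6) and applying Green's formula, we obtain

$$
1=\int_\Omega u\,(\lambda_n^2\psi_n-\Delta\psi_n)+\int_{\Gamma_N}\gamma u\,(\partial_\nu\psi_n+\imath y\lambda_n\psi_n).
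$$

Since $v=\lambda_nu$, we have $\|u\|\le|\lambda_n|^{-1}\|(u,v)\|_E$. The trace inequality $\|\gamma u\|^2\le C\|u\|\,\|\nabla u\|$ on $V$ then gives $\|\gamma u\|\le C|\lambda_n|^{-1/2}\|(u,v)\|_E$. By Lemma 2, it follows that $1\le o(1)\,\|(u,v)\|_E$, where $o(1)$ does not depend on $(u,v)$. $\square$

### C. Determination of the growth rate

We can now state the first main result.

**Theorem 1.** If $k_0=0$, then (1) is not well posed. If $k_0>0$, then

$$
\max(c_F,c_S)\le c_G\le\max(0,c_F,c_S),
\tag{9}
$$

and for all initial states in a dense $G_\delta$ subset of $\mathcal X$ we have

$$
\limsup_{t\to\infty}\frac1t\ln\|(u(t),u_t(t))\|_E\ge c_F .
\tag{10}
$$

If $k_0>0$, $w=0$ and $c_F\ge0$, then $c_G=c_F$.

**Proof.** Let $\Pi(u,v,z)=(u,v)$. We first show that, if (1) is well posed, an estimate

$$
\|\Pi e^{t\mathcal A}\|\le Ce^{rt},\qquad t\ge0,
\tag{11}
$$

cannot hold with $r<c_F$. Suppose that it does. Then $m\ge1$. By Proposition 2(a), the half plane $\Re\lambda>r$ contains no eigenvalue, so it lies in the resolvent set. By the identity theorem, $\Pi(\lambda-\mathcal A)^{-1}$ coincides there with the Laplace transform of $\Pi e^{t\mathcal A}$. Therefore

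$$
\|\Pi(\lambda-\mathcal A)^{-1}\|\le \frac{C}{\Re\lambda-r},\qquad \Re\lambda>r .
\tag{12}
$$

Take $\lambda_n$ and $b_n$ from Proposition 3. With $J=(-\tau_m,-\tau_{m-1})$ and scalars $\alpha_n$, define

$$
h_n(\theta)=\alpha_ne^{\lambda_n\theta}\,\mathbf 1_J(\theta)\,b_n .
$$

Then $z_{h_n}(\theta)=\alpha_ne^{\lambda_n\theta}q(\theta)b_n$, where $q(\theta)$ is the length of $J\cap(\theta,0)$. Hence

$$
Lz_{h_n}=\alpha_n\Big(k_m|J|e^{-\lambda_n\tau_m}+\int_{-\tau}^0w(\theta)q(\theta)e^{\lambda_n\theta}d\theta\Big)b_n .
$$

The first term in the bracket is bounded away from zero, and the second tends to zero by the Riemann–Lebesgue lemma. For large $n$ we can thus choose bounded $\alpha_n$ such that $-Lz_{h_n}=b_n$. The pairs $\Pi(\lambda_n-\mathcal A)^{-1}(0,0,h_n)$ solve (6) with data $(0,0,b_n)$, and they are bounded by (12). This contradicts Proposition 3.

Every $C_0$-semigroup satisfies (11) for some $r$. Since $k_0=0$ implies $c_F=+\infty$, the first assertion follows. For $k_0>0$ we obtain $c_G\ge c_F$, while $c_G\ge c_S$ always holds. Applying the Banach–Steinhaus theorem to the families $\{e^{-rt}\Pi e^{t\mathcal A}\}_{t\ge0}$, along a sequence $r\uparrow c_F$, gives (10).

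We turn to the upper bound. Let $r>\max(0,c_F,c_S)$. By Lemma 1(a)–(b), there are $\delta,R>0$ such that $\Re K(\lambda)\ge\delta$ whenever $\Re\lambda\ge r$ and $|\lambda|\ge R$. On this set, (8) gives

$$
r\|(u,v)\|_E^2+\delta\|\gamma v\|^2\le\|(u,v)\|_E\|(f,g)\|_E+\|b\|\,\|\gamma v\| ,
$$

so the resolvent is uniformly bounded there by (7). The rest of the half plane $\Re\lambda\ge r$ is contained in a compact subset of the resolvent set. Proposition 1 yields $c_G<r$, which proves (9).

Finally, if $w=0$, then $\Re K(\lambda)>0$ for $\Re\lambda>c_F$. By Proposition 2(b), this implies $c_S\le\max(0,c_F)$, and the last assertion follows from (9). $\square$

**Remark 1.** Estimate (10) concerns the energy of the wave alone, without the stored history. It holds for every kernel $w$, so no distributed-delay term can remove the instability.

## IV. Characterization of exponential stability

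When $c_F<0$, the feedback is strictly passive at high frequencies and can be compared with the undelayed one. Comparisons of this kind are familiar for collocated feedback, see, e.g., [2]. We use the following version.

**Lemma 3.** Let $\Re\lambda\ge0$, and let $\kappa,\kappa'$ have real parts at least $\delta>0$ and moduli at most $1/\delta$. Assume that the solutions of (6) with coefficient $\kappa'$ and $b=0$ satisfy $\|(u,v)\|_E\le C_0\|(f,g)\|_E$. Then the solutions of (6) with coefficient $\kappa$ satisfy

$$
\|(u,v)\|_E+\|\gamma v\|\le C\big(\|(f,g)\|_E+\|b\|\big),
$$

where $C$ depends only on $\delta$ and $C_0$.

**Proof.** Put $E=\|(u,v)\|_E$ and $D=\|(f,g)\|_E+\|b\|$. From (8) we get

$$
\|\gamma v\|^2\le C(ED+D^2).
\tag{13}
$$

By Proposition 2(b), there is a solution $(u',v')$ of (6) with coefficient $\kappa'$ and data $(\bar u,-\bar v,0)$. The assumption and (8) give $\|(u',v')\|_E+\|\gamma v'\|\le CE$.

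Test the equation for $(u,v)$ with $\overline{v'}$, test the equation for $(u',v')$ with $\bar v$, and subtract. Using $v=\lambda u-f$ and $v'=\lambda u'-\bar u$, we find

$$
E^2=\int_\Omega(\nabla f\cdot\nabla u'-gv')+\int_{\Gamma_N}\big((\kappa-\kappa')\gamma v-b\big)\,\gamma v' .
$$

Thus $E\le C(D+\|\gamma v\|)$. Together with (13), this gives $E\le C(D+\sqrt{ED})$. Hence $E\le CD$, and then $\|\gamma v\|\le CD$. $\square$

**Theorem 2.** Let $k_0>0$. System (1) is exponentially stable if and only if the following three conditions hold:

(i) $\displaystyle\inf_{\omega\in\mathbb R}\ \sum_{j=0}^mk_j\cos(\omega\tau_j)>0$;

(ii) the undelayed system is exponentially stable;

(iii) $\mathcal A$ has no eigenvalue with $\Re\lambda\ge0$.

Condition (iii) is automatically satisfied if $\Re K(\imath\omega)>0$ for all $\omega\in\mathbb R$. In particular, for $w=0$ exponential stability is equivalent to (i) and (ii).

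**Proof.** By Lemma 1(b), condition (i) means $c_F<0$, so it is necessary by Theorem 1. Condition (iii) is clearly necessary. It remains to show that, under (i) and (iii), exponential stability of (1) is equivalent to (ii).

By Lemma 1(a)–(b), there are $\delta\in(0,1)$ and $R>0$ such that $\Re K\ge\delta$ and $|K|\le1/\delta$ on

$$
\mathcal S=\{\lambda:\ \Re\lambda\ge0,\ |\lambda|\ge R\}.
$$

If the resolvent of $\mathcal A_0$ is bounded on $\mathcal S$, then so is that of $\mathcal A$, by (7) and Lemma 3 with $(\kappa,\kappa')=(K(\lambda),1)$. Conversely, if the resolvent of $\mathcal A$ is bounded on $\mathcal S$, we restrict it to data with $h=0$ and apply Lemma 3 with $(\kappa,\kappa')=(1,K(\lambda))$. This bounds the resolvent of $\mathcal A_0$ on $\mathcal S$.

On the compact set $\{\Re\lambda\ge0,\ |\lambda|\le R\}$ both resolvents exist, by (iii) and Proposition 2(b), and are therefore bounded. The equivalence now follows from Proposition 1.

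If $\Re K>0$ on the imaginary axis, then $\Re K>0$ on the closed right half plane, by the minimum principle for bounded harmonic functions. Proposition 2(b) then gives (iii). $\square$

## V. Existence of unstable eigenvalues

Since the resolvent can be large far from the spectrum, Theorem 1 does not by itself produce unstable eigenvalues. To obtain them, we use the fact that on the imaginary axis the energy identity also gives information when $\Re K$ is negative.

**Theorem 3.** If $k_0>0$ and $c_F>0$, then $\mathcal A$ has infinitely many eigenvalues in the open right half plane.

**Proof.** Define $Y(\lambda):U\to U$ by $Y(\lambda)b=\gamma v$, where $(u,v)$ solves (6) with $\kappa=K(\lambda)$ and data $(0,0,b)$. By Proposition 2(a), $Y$ is meromorphic. Away from the eigenvalues, (8) reads

$$
\Re\lambda\,\|(u,v)\|_E^2+\Re K(\lambda)\,\|Y(\lambda)b\|^2=\Re\langle b,Y(\lambda)b\rangle .
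\tag{14}
$$

Consequently, $\|Y(\lambda)\|\le1/\Re K(\lambda)$ if $\Re\lambda\ge0$ and $\Re K(\lambda)>0$. On the imaginary axis, $|\Re K|\,\|Y\|\le1$ for either sign of $\Re K$. Let

$$
Z(\lambda)\triangleq\tfrac12\big(K(\lambda)+K(-\lambda)\big)\,Y(\lambda).
$$

The scalar factor is entire, is bounded on vertical strips, and equals $\Re K$ on the imaginary axis. Hence $Z$ has no poles on this axis, and $\|Z\|\le1$ there.

Take $\lambda_*$, $\lambda_n$ and $b_n$ from Proposition 3, with $r=0$. Let $\mathcal W$ be the component of the set in Lemma 1(d) that contains $\lambda_*$, and put $\mathcal W_n=\mathcal W+\imath\omega_n$. The set $\mathcal W$ is bounded, and each of its boundary points either lies on the imaginary axis or satisfies $\Re K_\infty=k_0/4$. By Lemma 1(a), for large $n$ we have $\Re K\ge k_0/8$ on $\partial\mathcal W_n\setminus\imath\mathbb R$. This part of the boundary contains no eigenvalue, by Proposition 2(b). We conclude that $\|Z\|\le C$ on $\partial\mathcal W_n$, with $C$ independent of $n$.

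Suppose that $\mathcal W_n$ contains no eigenvalue for infinitely many $n$. For these $n$, the function $Z$ is analytic in a neighborhood of $\overline{\mathcal W_n}$. Since $\lambda_n\in\mathcal W_n$ for large $n$, the maximum principle gives $\|Z(\lambda_n)\|\le C$. Moreover,

$$
K(\lambda_n)+K(-\lambda_n)\to K_\infty(\lambda_*)+K_\infty(-\lambda_*)\ne0,
$$

so $\|Y(\lambda_n)\|$ is bounded along this subsequence. Now apply (14) with $\lambda=\lambda_n$ and $b=b_n$. Because $\Re K(\lambda_n)=0$ and $\Re\lambda_n\to\Re\lambda_*>0$, the norms $\|(u,v)\|_E$ are bounded. This contradicts Proposition 3.

Thus $\mathcal W_n$ contains an eigenvalue for every large $n$. These sets lie in the open right half plane and move off to infinity, which proves the theorem. $\square$

## VI. Special cases

### A. One delay

Combining (5) with Theorems 1–3 settles the question raised in Section I-C.

**Corollary 1.** Under Assumption 1, consider the feedback

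$$
\partial_\nu u(t)=-k_0u_t(t)-k_1u_t(t-\tau),\qquad k_0\ge0,\quad k_1\ne0 .
$$

For every $\tau>0$, the following statements hold.

1. If $|k_1|<k_0$, the system is exponentially stable if and only if the undelayed system is.
2. If $|k_1|=k_0$, the growth bound is zero, so the system is not exponentially stable.
3. If $|k_1|>k_0>0$, the growth bound equals $\tau^{-1}\ln(|k_1|/k_0)>0$, and there are infinitely many eigenvalues with positive real part.
4. If $k_0=0$, the system is not well posed.

In case 3 the growth rate is independent of the shape of $\Omega$ and of the size of $\Gamma_N$. It becomes unbounded as $\tau\to0$.

### B. Several delays

Let $w=0$ and $k_0>0$, and assume that the undelayed system is exponentially stable. If $\tau_1,\dots,\tau_m$ are rationally independent, Kronecker's theorem shows that (i) is equivalent to

$$
\sum_{j=1}^m|k_j|<k_0 .
\tag{15}
$$

Domination by the instantaneous term is then necessary and sufficient. For $m\ge1$, the number $c_F$ is the unique real root $r$ of $\sum_{j\ge1}|k_j|e^{-r\tau_j}=k_0$.

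For dependent delays, (i) is weaker than (15). With $(k_0,k_1,k_2)=(4,4,2)$ and $\tau_2=2\tau_1$, we have

$$
\Re K(\imath\omega)=1+(1+2\cos\omega\tau_1)^2 ,
$$

so the system is exponentially stable although (15) fails. This stability is fragile, since any perturbation that makes $\tau_2/\tau_1$ irrational results in $c_F>0$.

### C. Filtering the delayed term

Let $k_1>k_0>0$, and assume again that the undelayed system is exponentially stable. Stability can be recovered by filtering the term that is subject to a delay $\tau_d>0$:

$$
\partial_\nu u(t)=-k_0u_t(t)-\frac{2k_1}{T}\int_0^T\Big(1-\frac sT\Big)u_t(t-\tau_d-s)\,ds .
$$

This is (1) with $m=0$ and

$$
K(\lambda)=k_0+k_1e^{-\lambda\tau_d}F(\lambda T),\qquad F(s)=\frac{2(s-1+e^{-s})}{s^2}.
$$

For real $\vartheta$ we have $\Re F(\imath\vartheta)\ge0$ and $|\vartheta F(\imath\vartheta)|\le4$. Using $|e^{-\imath\omega\tau_d}-1|\le|\omega|\tau_d$, we obtain $\Re K(\imath\omega)\ge k_0-4k_1\tau_d/T$. By Theorem 2, the system is exponentially stable whenever

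$$
\tau_d<\frac{k_0}{4k_1}\,T .
$$

The stability region thus contains a cone in the $(T,\tau_d)$-plane, as was found in [11] for one-dimensional systems.

## VII. Conclusions

In dimension two or higher, surface waves turn a delayed boundary feedback into a family of filtered loops with vanishing time constants. The resulting limit equation does not involve the domain. It shows that the condition of [13] is necessary for every delay, gives the exact growth rate when that condition fails, and leads to a necessary and sufficient stability condition for general delay terms.

Some related questions are not answered here. We have shown that the real parts of the eigenvalues approach $c_F$ only for the rectangle of Section II-A. When $c_F<0$, the exact decay rate is not determined. Delayed feedback acting in the interior of $\Omega$, also considered in [13], does not excite the waves of Lemma 2 and requires a different argument.

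## Appendix

### A. Proof of Lemma 1

(a) The first claim is the Riemann–Lebesgue lemma for the Laplace transform of a compactly supported integrable function. Dirichlet's theorem on simultaneous approximation gives $\omega_n\to+\infty$ with $e^{\imath\omega_n\tau_j}\to1$ for all $j$. The second claim follows.

(b) If $k_0=0$, then $|k_1|e^{-r\tau_1}>\sum_{j\ge2}|k_j|e^{-r\tau_j}$ for large $r$. Hence $\Re K_\infty$ changes sign on every vertical line far enough to the right, and $c_F=+\infty$.

If $k_0>0$, choose $R>0$ such that $\Re K_\infty>k_0/2$ for $\Re\lambda\ge R$. Then $c_F\le R$, and $\Re K_\infty$ is positive and harmonic for $\Re\lambda>c_F$. For $c_F<r\le\Re\lambda\le R$, Harnack's inequality bounds its value at $\lambda$ from below by a fixed positive multiple of its value at $R+\imath\Im\lambda$. This gives the positive infimum, and the direct implication in the last claim.

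Conversely, assume $\Re K_\infty\ge\delta>0$ on the imaginary axis. The same bound holds for $\Re\lambda\ge0$ by the minimum principle for bounded harmonic functions. Since $K_\infty'$ is bounded on vertical strips, $\Re K_\infty$ remains positive on a half plane $\Re\lambda\ge-\epsilon$. Thus $c_F<0$.

(c) Here $m\ge1$, so $K_\infty$ is not constant. There is a point with real part larger than $r$ at which $\Re K_\infty=0$. For $k_0=0$ this was seen in (b). For $k_0>0$, we start from a point with $\Re\lambda>r$ and $\Re K_\infty(\lambda)\le0$ and move horizontally to the right, where $K_\infty\to k_0$.

By the open mapping theorem, $K_\infty$ takes values in $\imath\mathbb R\setminus\{0\}$ at uncountably many points with $\Re\lambda>r$. The nonzero entire function $K_\infty(\lambda)+K_\infty(-\lambda)$ vanishes at only countably many of them. We pick one of the others and, if necessary, replace it by its complex conjugate to obtain $y>0$.

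(d) Let $R$ be as in (b), and let $\mathcal O$ be the component of $\{\Re\lambda>0,\ \Re K_\infty>k_0/2\}$ that contains the half plane $\Re\lambda\ge R$. Suppose that $\partial\mathcal O$ does not meet the imaginary axis. Then $\Re K_\infty=k_0/2$ on $\partial\mathcal O$. Applying the maximum principle to $\Re K_\infty(\lambda)-\epsilon\ln|\lambda+1|$ and letting $\epsilon\to0$ gives $\Re K_\infty\le k_0/2$ in $\mathcal O$, a contradiction.

Consequently, there is a compact arc in the strip $0\le\Re\lambda\le R$ that joins its two sides and on which $\Re K_\infty>k_0/3$. By (a), we have $\Re K_\infty>k_0/4$ on the translates of this arc by $\pm\imath\omega_n$, for all large $n$. The set in (d) lies in the strip and avoids these translates. Each of its components is therefore confined between two of them. $\square$

### B. Proof of Proposition 2(c)

We use a weighted norm on the history, in the spirit of [13]. Put $a_j=(m+1)k_j^2/k_0$ for $j\ge1$. Choose a piecewise affine function $\rho$ on $[-\tau,0]$ that is bounded below by a positive constant, satisfies $\rho(0)=k_0$, and is continuous except for an upward jump of size at least $a_j$ at each point $-\tau_j$. For the jump at $-\tau$, we regard $\rho$ as zero to the left of $-\tau$.

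Equip $\mathcal X$ with the equivalent squared norm $\|(u,v)\|_E^2+\int_{-\tau}^0\rho\|z\|^2d\theta$. For $X=(u,v,z)$ in the domain of $\mathcal A$, identity (2) and an integration by parts give

$$
2\Re\langle\mathcal AX,X\rangle\le-2\Re\langle Lz,z(0)\rangle+k_0\|z(0)\|^2-\sum_{j=1}^ma_j\|z(-\tau_j)\|^2+C\int_{-\tau}^0\|z\|^2d\theta .
$$

Applying Young's inequality to each of the $m+1$ delayed terms of $L$, we get

$$
-2\Re\langle Lz,z(0)\rangle\le-k_0\|z(0)\|^2+\sum_{j=1}^ma_j\|z(-\tau_j)\|^2+C\int_{-\tau}^0\|z\|^2d\theta .
$$

Hence $\mathcal A-cI$ is dissipative for some $c>0$. By Proposition 2(a), the resolvent set of $\mathcal A$ contains arbitrarily large real numbers. The Lumer–Phillips theorem on Hilbert spaces completes the proof. $\square$

### C. Proof of Lemma 2

*1) Coordinates.* After a rigid motion, we may assume that $x_0=0$ and that $\Omega$ is locally the region above the graph of a $C^2$ function that vanishes at the origin together with its gradient. Let $P$ be the second-order Taylor polynomial of this function, and let $\mathbf n(\xi)$ be the upward unit normal to the graph of $P$. The formula

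$$
x=(\xi,P(\xi))+\zeta\,\mathbf n(\xi),\qquad(\xi,\zeta)\in\mathbb R^{d-1}\times\mathbb R,
$$

defines smooth coordinates near the origin. In these coordinates, $\partial_\zeta$ is a unit vector field orthogonal to the level sets of $\zeta$, and

$$
\Delta=\partial_\zeta^2+\sum_{i,l}G^{il}\partial_{\xi_i}\partial_{\xi_l}+\mathcal D,\qquad G^{il}=\delta_{il}+O(|\xi|^2+|\zeta|),
\tag{16}
$$

where $\mathcal D$ is a first-order operator with bounded coefficients.

The boundary has second-order contact with the graph of $P$. Therefore $\Omega$ is locally given by $\zeta>\varrho(\xi)$, with $\varrho=o(|\xi|^2)$ and $\nabla\varrho=o(|\xi|)$. On $\partial\Omega$ it follows that

$$
|\partial_\nu\psi+\partial_\zeta\psi|\le o(|\xi|)\,|\nabla\psi|
\tag{17}
$$

for every smooth function $\psi$.

*2) The wave packet.* We drop the index $n$ and write $\omega=\Im\lambda$. Fix a smooth function $\chi$ supported in the unit ball of $\mathbb R^{d-1}$, with $\|\chi\|=1$. Fix also a smooth cut-off $\chi_0$, equal to one near $0$ and supported in a sufficiently small interval. For a fixed number $N\ge1$, put $\ell=N\omega^{-1/2}$ and

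$$
\psi=\ell^{-(d-1)/2}\,\chi(\xi/\ell)\,\chi_0(\zeta)\,\phi,\qquad
\phi=\exp\big(\imath\omega\sqrt{1+y^2}\,\xi_1+\imath y\lambda\zeta\big).
$$

For large $\omega$, this function is smooth and vanishes near $\Gamma_D$. We have $|\phi|=e^{-y\omega\zeta}$, and $\varrho=o(1/\omega)$ for $|\xi|\le\ell$. Hence $\|\gamma\psi\|\to1$, and $\zeta\ge-1/\omega$ on the part of the support that lies in $\overline\Omega$.

*3) Interior estimate.* Since $\Re\lambda$ is bounded,

$$
(\partial_\zeta^2+\Delta_\xi-\lambda^2)\phi=-(1+y^2)(\lambda^2+\omega^2)\,\phi=O(\omega)\,\phi .
$$

Derivatives falling on $\chi$ contribute factors $O(\omega\ell^{-1}+\ell^{-2})$. The variation of $G^{il}$ in (16) contributes $O(\omega^2(\ell^2+|\zeta|))$. The operator $\mathcal D$ and the derivatives of $\chi_0$ contribute $O(\omega)$. Altogether,

$$
|\lambda^2\psi-\Delta\psi|\le C\Big(\frac{\omega^{3/2}}N+N^2\omega+\omega^2|\zeta|\Big)\,\ell^{-(d-1)/2}e^{-y\omega\zeta},
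$$

where $C$ does not depend on $N$. Integrating over $|\xi|\le\ell$ and $\zeta\ge-1/\omega$, we obtain for large $\omega$

$$
\|\lambda^2\psi-\Delta\psi\|\le C\Big(\frac\omega N+N^2\omega^{1/2}\Big).
\tag{18}
$$

*4) Boundary estimate.* On $\Gamma_N$ we have $\partial_\zeta\psi=\imath y\lambda\psi$ and $|\nabla\psi|\le C\omega\,\ell^{-(d-1)/2}$. By (17),

$$
\|\partial_\nu\psi+\imath y\lambda\psi\|_U=o(\ell\omega)=o(\omega^{1/2}).
\tag{19}
$$

Estimates (18) and (19) hold for every fixed $N$ as $n\to\infty$. Letting $N=N_n$ tend to infinity sufficiently slowly and dividing $\psi$ by $\|\gamma\psi\|$ gives the required functions. $\square$

## References

[1] C. Bardos, G. Lebeau, and J. Rauch. Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary. *SIAM J. Control Optim.*, 30:1024–1065, 1992.

[2] R. F. Curtain and G. Weiss. Exponential stabilization of well-posed systems by colocated feedback. *SIAM J. Control Optim.*, 45:273–297, 2006.

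[3] R. Datko. Not all feedback stabilized hyperbolic systems are robust with respect to small time delays in their feedbacks. *SIAM J. Control Optim.*, 26:697–713, 1988.

[4] R. Datko. Two examples of ill-posedness with respect to time delays revisited. *IEEE Trans. Automat. Control*, 42:511–515, 1997.

[5] R. Datko, J. Lagnese, and M. P. Polis. An example on the effect of time delays in boundary feedback stabilization of wave equations. *SIAM J. Control Optim.*, 24:152–156, 1986.

[6] M. Gugat. Boundary feedback stabilization by time delay for one-dimensional wave equations. *IMA J. Math. Control Inform.*, 27:189–203, 2010.

[7] I. Lasiecka and R. Triggiani. $L_2(\Sigma)$-regularity of the boundary to boundary operator $B^*L$ for hyperbolic and Petrowski PDEs. *Abstr. Appl. Anal.*, 2003:1061–1139, 2003.

[8] H. Logemann, R. Rebarber, and G. Weiss. Conditions for robustness and nonrobustness of the stability of feedback systems with respect to small delays in the feedback loop. *SIAM J. Control Optim.*, 34:572–600, 1996.

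[9] W. Michiels. To filter or not to filter? Impact on stability of delay-difference and neutral equations with multiple delays. *IEEE Trans. Automat. Control*, 68:3687–3693, 2023.

[10] W. Michiels, J. Auriol, and F. Bribiesca-Argomedo. On the filtered spectral abscissa of delay-difference equations and its role in the boundary control of hyperbolic PDEs. Preprint, 2025.

[11] W. Michiels, F. Bribiesca-Argomedo, and J. Auriol. On hyperbolic PDEs, filtered feedback control laws, and fractal-like stability crossing curves. arXiv:2603.20877, 2026.

[12] F. Monteghetti, G. Haine, and D. Matignon. Asymptotic stability of the multidimensional wave equation coupled with classes of positive-real impedance boundary conditions. *Math. Control Relat. Fields*, 9:759–791, 2019.

[13] S. Nicaise and C. Pignotti. Stability and instability results of the wave equation with a delay term in the boundary or internal feedbacks. *SIAM J. Control Optim.*, 45:1561–1585, 2006.

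[14] S. Nicaise and J. Valein. Stabilization of second order evolution equations with unbounded feedback with delay. *ESAIM Control Optim. Calc. Var.*, 16:420–456, 2010.

[15] J. Prüss. On the spectrum of $C_0$-semigroups. *Trans. Amer. Math. Soc.*, 284:847–857, 1984.

[16] P. Stefanov and G. Vodev. Distribution of resonances for the Neumann problem in linear elasticity outside a strictly convex body. *Duke Math. J.*, 78:677–714, 1995.

[17] S.-H. Tang and M. Zworski. From quasimodes to resonances. *Math. Res. Lett.*, 5:261–272, 1998.

[18] J.-M. Wang, B.-Z. Guo, and M. Krstic. Wave equation stabilization by delays equal to even multiples of the wave propagation time. *SIAM J. Control Optim.*, 49:517–554, 2011.

[19] G. Q. Xu, S. P. Yung, and L. K. Li. Stabilization of wave systems with input delay in the boundary control. *ESAIM Control Optim. Calc. Var.*, 12:770–785, 2006.
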